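\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\Sb}{\overline{\mathcal S}_g^+}
\newcommand{\mm}{\overline{\mathcal M}}
\newcommand{\tn}{\Theta_{\mathrm{null}}}
\newcommand{\Sc}{\mathfrak{Sc}}
\newcommand{\sz}{\mathsf s}
\newcommand{\lsz}{\lambda_{\mathrm{SzH}}}
\newcommand{\Dsg}{\overline{\mathfrak D}_{\mathrm{sg}}}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The Scorza map at arbitrary vanishing theta-nulls]{The Scorza map at arbitrary vanishing theta-nulls and the Szeg\H{o}-Hodge class}
\author{Claude}
\date{Autonomous unpublished manuscript}

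\begin{abstract}
We find the limit of the Scorza correspondence at every smooth even spin curve with an effective theta characteristic, and the exact locus in $\cS_g^+$ where the Scorza map is regular. We compute all the coefficients of the Szeg\H{o}-Hodge class, correcting a formula of Farkas and Izadi, and the class of the divisor of singular Scorza curves. For $g\geq 9$ we show that the movable slope of $\Sb$ exceeds its effective slope by a factor of at most $1+48/(g-1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth complex curve of genus $g\geq 3$ and $\eta$ a theta characteristic without sections. The \emph{Szeg\H{o} kernel} is the unique section $\sz$ of $\eta\boxtimes\eta(\Delta)$ on $C\times C$ with polar part $\sqrt{dx}\sqrt{dy}/(x-y)$. It is antisymmetric, and its zero divisor is the \emph{Scorza correspondence}
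$$S(C,\eta)=\bigl\{(x,y)\in C\times C: H^0\bigl(C,\eta(x-y)\bigr)\neq 0\bigr\}.$$
For a general spin curve this is smooth of genus $1+3g(g-1)$, see \cite{DK,FV,Ru}. One obtains the \emph{Scorza map} $\Sc\colon\Sb\dashrightarrow\mm_{1+3g(g-1)}$ on Cornalba's moduli space of even spin curves \cite{Cor}.

The construction fails on the divisor $\tn\subseteq\cS_g^+$ where $\eta$ is effective. Farkas and Izadi \cite[Theorem 0.1]{FI} showed that at a \emph{general} point of $\tn$ the stable limit is the union of the trace curve of the pencil $|\eta|$ and a double cover of $C$. The case $g=3$ is due to Grushevsky and Salvati Manni \cite{GS}. Our first aim is to treat all the points of $\tn$, whatever the number of sections of $\eta$.

The Wronskian of two meromorphic sections of $\eta$ is the quadratic differential $W(\varphi,\chi)=(\varphi'\chi-\varphi\chi')\,dz^2$. A tangent vector $v\in H^0(C,\omega_C^2)^\vee$ to the moduli space thus defines a skew form on $H^0(C,\eta)$,
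$$A_v(\varphi,\chi):=\tfrac12\langle v,W(\varphi,\chi)\rangle .$$
We view $0\neq P\in\bigwedge^2H^0(C,\eta)$ as an antisymmetric section of $\eta\boxtimes\eta$. Its Wronskian $W_P\in H^0(C,\omega_C^2)$ is the restriction of $P(x,y)/(x-y)$ to $\Delta$. We set
$$\Gamma_P:=\mathrm{div}(P)-\Delta\subseteq C\times C,\qquad \widetilde C_P:=\{\rho^2+W_P=0\}\subseteq\mathrm{Tot}(\omega_C).$$
These curves are glued along the zeros of $W_P$; the scheme structure of $\Gamma_P\cup\widetilde C_P$ is given in (\ref{eq:model}).

\begin{theorem}\label{thm:limit}
Let $[C,\eta]\in\tn$ be arbitrary. Let $(C_t,\eta_t)$ be a deformation over a disc, with tangent vector $v$ and with $h^0(C_t,\eta_t)=0$ for $t\neq0$. Let $P$ be the leading coefficient in $t$ of its Szeg\H{o} kernel.
\begin{enumerate}
\item One has $P\in\bigwedge^2H^0(C,\eta)$. After a base change of order two, the curves $S(C_t,\eta_t)$ fit in a flat family with central fibre $\Gamma_P\cup\widetilde C_P$. This curve is Gorenstein, and its dualizing sheaf is the ample pull-back of $\eta^3\boxtimes\eta^3$. It is stable if and only if $W_P$ has $4g-4$ simple zeros and $\Gamma_P$ has at worst nodes.
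\item The form $A_v$ is non-degenerate for general $v$. Whenever it is non-degenerate, $P=A_v^{-1}$.
\item If $\eta$ is very ample and $v$ is general, then $\Gamma_P$ and $\widetilde C_P$ are smooth and their union is the stable limit.
\end{enumerate}
\end{theorem}

This leads to a complete answer to the extension problem over $\cS_g^+$.

\begin{theorem}\label{thm:regular}
The map $\Sc$ is regular at $[C,\eta]\in\cS_g^+$ if and only if one of the following holds:
\begin{enumerate}
\item $h^0(C,\eta)=0$ and $S(C,\eta)$ has at worst nodes;
\item $h^0(C,\eta)=2$, the pencil $|\eta|$ is base point free, and its ramification indices are at most $2$.
\end{enumerate}
In the second case $\Sc([C,\eta])=[\Gamma_P\cup\widetilde C_P]$, where $P$ generates $\bigwedge^2H^0(C,\eta)$.
\end{theorem}

\subsection*{Divisor classes attached to the Scorza map}
Let $\alpha_i,\beta_i$ be the classes of the boundary divisors $A_i,B_i$ of $\Sb$. The \emph{Szeg\H{o}-Hodge class} $\lsz$ is the pull-back of the Hodge class under $\Sc$. Let $\Dsg$ be the closure of the reduced divisor in $\cS_g^+\setminus\tn$ along which $S(C,\eta)$ is singular. The coefficients of $\beta_i$ in $\lsz$ for $i\geq1$, and the class of $\Dsg$, are left open in \cite{FI}.

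\begin{theorem}\label{thm:class}
For $g\geq3$, with sums over $1\leq i\leq\lfloor g/2\rfloor$, one has
\begin{align*}
\lsz={}&\frac{8g^2+147g-51}{8}\lambda-\frac{8g^2+35g-11}{32}\alpha_0-(4g-2)\beta_0\\
&-\sum 4i(g-i)\,\alpha_i-\sum\Bigl(\frac{8g^2+3g-3}{4}-4i(g-i)\Bigr)\beta_i,\\
[\Dsg]={}&\frac{9g^2+140g-53}{4}\lambda-\frac{9g^2+36g-13}{16}\alpha_0-(9g-5)\beta_0\\
&-\sum 10i(g-i)\,\alpha_i-\sum\Bigl(\frac{9g^2-2g+1}{2}-7i(g-i)\Bigr)\beta_i.
\end{align*}
\end{theorem}

The first formula disagrees with \cite[Theorem 0.2]{FI}. Remark \ref{rem:FI} explains the discrepancy and shows by a direct example that Theorems 0.2 and 0.3 of \cite{FI} fail in genus $3$.

\subsection*{The movable slope}
As in \cite{FI}, a class $a\lambda-\sum_{i\geq0}(a_i\alpha_i+b_i\beta_i)$ with non-negative $a_i,b_i$ has slope $a/a_0$. The infima of the slopes of effective and of movable classes are denoted by $s(\Sb)$ and $s_{\mathrm{mov}}(\Sb)$. The upper bound for $s_{\mathrm{mov}}(\Sb)$ stated in \cite[Theorem 0.3]{FI} tends to $4+\frac{32}{69}$. Question 0.4 of \cite{FI} asks whether $s(\Sb)=4$, and whether the two slopes have the same lower limit as $g\to\infty$.

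\begin{theorem}\label{thm:slope}
For $g\geq3$ one has $s_{\mathrm{mov}}(\Sb)\leq4+\frac{32}{g+3}$, with equality for $g=3$. For $g\geq9$ one has
$$s(\Sb)\leq s_{\mathrm{mov}}(\Sb)\leq\Bigl(1+\frac{48}{g-1}\Bigr)s(\Sb).$$
\end{theorem}

The second question therefore has a positive answer. The first has a negative answer by the recent theorem of Bakker and Grushevsky \cite[Theorem 1.1]{BG} that the effective slope of $\mm_g$ has order $(\log g)^{-2}$. Combining their theorem with ours gives $s_{\mathrm{mov}}(\Sb)=O\bigl((\log g)^{-2}\bigr)$. We do not determine the movable slope exactly for $g\geq4$, nor the indeterminacy of $\Sc$ inside the boundary.

Our main tool is the Rauch-type variational formula for the Szeg\H{o} kernel, which is known, see for instance \cite{KK}. The role of the Wronskian in deformations of theta characteristics goes back to Nagaraj \cite{Na}. The limit curves of Section \ref{sec:boundary} were identified in \cite{FI}; we derive them again because we need the vanishing orders of $\sz$ and the local structure of the total space. For plumbing expansions of $\sz$ see also \cite{TZ}. The idea of producing movable divisors by differentiating a modular form is taken from \cite{GIMS}, which deals with $\mathcal A_g$.

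\section{Variations of the Szeg\H{o} kernel}

Divisors and their classes are taken on the moduli stacks. A node in a one-parameter family has \emph{thickness} $m$ if its local equation is $xy=t^m$. We often use that $W(\varphi,\chi)=0$ only if $\varphi,\chi$ are linearly dependent.

\subsection{Schiffer variations}\label{sub:schiffer}
Choose points $a_1,\dots,a_{3g-3}\in C$ imposing independent conditions on $H^0(C,\omega_C^2)$, and small coordinate discs around them avoiding a given finite set. Regluing the $k$-th disc by $z\mapsto z+\epsilon_k/z$ gives a Kuranishi family. In it, the complement $C^\circ$ of the discs and $\eta_{|C^\circ}$ are constant. For $v=\sum v_k\partial/\partial\epsilon_k$ and a meromorphic quadratic differential $\phi$ regular on the discs, set $\langle v,\phi\rangle=\sum v_k\phi(a_k)$. This fixes our normalization of Serre duality. We write $\oint$ for $\frac1{2\pi\sqrt{-1}}$ times the sum of the integrals around the discs.

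Let $\varphi_t$ be meromorphic sections of $\eta_t$ along an arc with tangent vector $v$, and $\chi$ a meromorphic section of $\eta$, all regular on the discs. On the boundary of the $k$-th disc, the $t$-derivative $\dot\varphi$ equals $v_k(\varphi_0'/z-\varphi_0/2z^2)$ plus a function holomorphic in the disc. Hence
\begin{equation}\label{eq:schiffer}
\oint\dot\varphi\,\chi=\tfrac12\langle v,W(\varphi_0,\chi)\rangle .
\end{equation}
If $\eta$ is ineffective, put $\sz_x=\sz(\cdot,x)$. The residue theorem for $\dot\sz_y\sz_x$ on $C^\circ$ gives
\begin{equation}\label{eq:rauch}
\dot\sz(x,y)=\tfrac12\langle v,W(\sz_x,\sz_y)\rangle .
\end{equation}
Both formulas hold equally for a Schiffer variation at a single point.

For $x\neq y$ the sections $\sz_x,\sz_y$ have different poles, so $W(\sz_x,\sz_y)\neq0$. A Schiffer variation at a general point therefore changes $\sz(x,y)$ to first order. Thus the universal Scorza curve over the ineffective locus is smooth, and so is its general fibre.

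\begin{lemma}\label{lem:general}
At a general point of $\tn$, the system $|\eta|$ is a base point free pencil, and each of its fibres contains at most one ramification point, which is simple.
\end{lemma}

\begin{proof}
Otherwise, over an open subset of $\tn$, there are families of non-zero sections $\varphi$ and of effective divisors $M$ with $\mathrm{div}(\varphi)\geq M+M_{\mathrm{red}}$ and $h^0(\eta(M))\geq3$. Indeed, by Riemann-Roch one can take $M=0$ if $h^0(\eta)\geq4$, $M=p$ for a base point, $M=2p$ for a triple zero, and $M=p+p'$ for two double zeros.

Let $v$ be tangent to $\tn$ and $\chi\in H^0(\eta(M))$. Then $\dot\varphi$ vanishes on $M$, so $\dot\varphi\chi$ is holomorphic on $C^\circ$. By (\ref{eq:schiffer}), the holomorphic quadratic differentials $W(\varphi,\chi)$ are all conormal to the divisor $\tn$. They span a space of dimension at least two, a contradiction.
\end{proof}

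\subsection{Singular Scorza curves}
The next result is needed both for Theorem \ref{thm:regular} and for Theorem \ref{thm:class}.

\begin{proposition}\label{prop:nodal}
Let $D\subseteq\cS_g^+\setminus\tn$ be a prime divisor along which the Scorza curve is singular. At a general point of $D$, the curve has exactly two singular points $(x,y)$ and $(y,x)$. They are nodes, of thickness one in a direction transverse to $D$.
\end{proposition}

\begin{proof}
We work over a small open subset of $D$, on which the points considered vary holomorphically. At a singular point $(x,y)$, the section $\sz_y$ vanishes doubly at $x$ and $\sz_x$ vanishes doubly at $y$, so $W(\sz_x,\sz_y)$ is holomorphic. By (\ref{eq:rauch}) it spans the conormal line of $D$. This gives the assertion on thickness. There are two situations to exclude.

\emph{Case 1: the Hessian $(\sz_{kl})$ of $\sz$ at $(x,y)$ has a kernel vector $(\xi_1,\xi_2)\neq0$.} Differentiate the equations $\partial_x\sz=\partial_y\sz=0$ along $D$ and combine them with coefficients $\xi_1,\xi_2$. By (\ref{eq:rauch}),
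$$\phi=\xi_1W(\partial_x\sz_x,\sz_y)+\xi_2W(\sz_x,\partial_y\sz_y)$$
pairs to zero with the tangent space of $D$. Its polar part at $x$ is $-2(\xi_1\sz_{11}+\xi_2\sz_{12})/(z-x)=0$, and likewise at $y$. So $\phi=cW(\sz_x,\sz_y)$ for a constant $c$. The sections $\sz_x,\partial_x\sz_x,\sz_y,\partial_y\sz_y$ are independent, which forces $\xi_1\xi_2\neq0$. We put $N=\eta(2x+2y)$.

\emph{Case 2: there is a singular point $(x',y')$ with $\{x',y'\}\neq\{x,y\}$.} Then $W(\sz_x,\sz_y)$ and $W(\sz_{x'},\sz_{y'})$ are proportional. The four points are distinct, since $x=x'$, say, would make $\sz_x,\sz_y,\sz_{y'}$ dependent. We put $N=\eta(x+y+x'+y')$.

In both cases $\deg N=g+3$, and $H^0(C,N)$ has a basis $u=(u_1,\dots,u_4)$ with $W(u_1,u_2)+W(u_3,u_4)=0$. In other words, $\Omega(u,u')=0$ for the standard symplectic form $\Omega$ on $\mathbb C^4$: the map $u\colon C\to\PP^3$ is Legendrian.

Suppose $u$ is birational onto its image. Composing with $\mathrm{Sp}_4$, we obtain a family of Legendrian maps of dimension $(3g-4)+10$, in which each image curve occurs finitely many times. At a general member, no non-zero tangent vector to the family moves the map tangentially to its image. A tangent vector defines a global section $H=\Omega(u,\dot u)$ of $N^2$, because $\dot u$ is well defined modulo $u$ and $u'$. Differentiating the Legendrian condition gives $H'=2\Omega(u',\dot u)$. If $H=0$, then generically $\dot u\in\langle u,u'\rangle^\perp=\langle u,u'\rangle$, so the tangent vector is zero. Hence $3g+6\leq h^0(N^2)=g+7$, which is false.

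So $u$ has degree $k\geq2$ onto its image. Covers of irrational curves depend on at most $2g-2<3g-4$ moduli, so the image is rational. As the linear system is complete, the image is a twisted cubic and $3k\leq g+3$. The dimension of the $k$-gonal locus gives $3g-4\leq2g+2k-5$. These inequalities force $g=3$, $k=2$, and $|N|$ base point free. In Case 1, the vanishing sequence of $N$ at $x$ begins with $0,1$ and omits $2$, which is impossible for a pull-back of $|\cO_{\PP^1}(3)|$. In Case 2, the points $y,x',y'$ have distinct images and $\sz_x\in H^0(N)$ vanishes at each of them. It is thus the pull-back of a cubic with simple roots under a double cover. Yet it vanishes to order at least three at $y$, a contradiction.
\end{proof}

\section{The Scorza curve at an arbitrary vanishing theta-null}

\subsection{A Gorenstein model}\label{sub:model}
Consider a generically ineffective family of smooth spin curves over a smooth germ $B$. Suppose $\tau\in\cO_B$ is such that $\tau\sz$ is a section of $\eta\boxtimes\eta(\Delta)$ which is non-zero on every fibre. In local coordinates $(x-y)\tau\sz$ is symmetric, so
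\begin{equation}\label{eq:local}
(x-y)\,\tau\sz=\tau+(x-y)^2G,
\end{equation}
with $G$ holomorphic and symmetric in $x,y$. Make the base change $\tau=r^2$, and let $\Sigma$ be the zero divisor of $\tau\sz$. Let $\widehat\Sigma$ be the spectrum of the algebra $\cO_\Sigma+r\cO_\Sigma(\Delta)$ of meromorphic functions on $\Sigma$. It agrees with $\Sigma$ away from $\Delta$. Near $\Delta$, with $\rho=r/(x-y)$, it has equations
\begin{equation}\label{eq:model}
\rho^2+G=0,\qquad\rho\,(x-y)=r .
\end{equation}
Indeed, (\ref{eq:model}) has one-dimensional fibres, so it is a flat family of complete intersections and has no $r$-torsion.

By adjunction, a generator of the dualizing sheaf of (\ref{eq:model}) is $x-y$ times a generator of that of $\Sigma$. The relative dualizing sheaf of $\widehat\Sigma$ is therefore the pull-back of $\omega_\Sigma(-\Delta)=\eta^3\boxtimes\eta^3$ under a finite map, and it is ample.

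On a fibre with $\tau=0$, the section $\tau\sz$ has no pole. It is an element $P\in\bigwedge^2H^0(\eta)$, and $G=P/(x-y)$. The fibre of (\ref{eq:model}) is the union of $\{\rho=0\}=\Gamma_P$ and $\{x=y\}=\widetilde C_P$. At a simple zero of $W_P$, the first equation eliminates $x+y$ and leaves the node $\rho(x-y)=r$. At a multiple zero, $G$ vanishes to order two by symmetry, so the fibre has embedding dimension three and is not nodal.

\subsection{The limit along an arc}
\begin{proof}[Proof of Theorem \ref{thm:limit}]
Write $t^k\sz_t=P+O(t)$. For $\chi\in H^0(C,\eta)$ and $y\in C^\circ$, the residue theorem gives
$$t^k\chi(y)+\oint t^k\sz_t(\cdot,y)\,\chi=0 .$$
The integral vanishes at $t=0$, so $k\geq1$. Part (1) now follows from \S\ref{sub:model} with $\tau=t^k$, the square root $r$ being defined after a base change of order two.

Differentiating the last identity and using (\ref{eq:schiffer}), we find that $A_v(\chi,P(\cdot,y))$ equals $\chi(y)$ if $k=1$, and zero if $k>1$. If $A_v$ is non-degenerate, then $k=1$ and this identity determines $P$. It is the meaning of $P=A_v^{-1}$.

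Let $h^0(\eta)=2m$ and let $z_1,\dots,z_m\in C$ be general. A general double point imposes two conditions on any space of at least two sections, so $H^0(\eta)\cong\bigoplus_l\eta_{|2z_l}$. If $v$ is the sum of the evaluations at the $z_l$, then $A_v$ is a direct sum of non-degenerate forms on these planes. This proves (2).

For (3), regard $P=A_v^{-1}$ as an isomorphism $H^0(\eta)^\vee\to H^0(\eta)$. For independent $\ell,\ell'\in H^0(\eta)^\vee$, the derivative of $P(\ell,\ell')$ in a direction $v'$ is $\pm\frac12\langle v',W(P\ell,P\ell')\rangle$, which is non-zero for some $v'$. As $\eta$ is very ample, we may take for $\ell,\ell'$ the values at two distinct points, or the value and the derivative at one point. So, as $v$ varies, the loci $\Gamma_P\setminus\Delta$ and $\mathrm{div}(W_P)$ have smooth total spaces. For general $v$ they are smooth. Then $\Gamma_P$ meets $\Delta$ transversally, and (3) follows from (1).
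\end{proof}

\subsection{The domain of the Scorza map}\label{sub:domain}
\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $B$ be the Kuranishi space of $(C,\eta)$. If $h^0(\eta)=0$, we apply \S\ref{sub:model} with $\tau=1$.

Suppose $h^0(\eta)=2$. On each nearby fibre, the antisymmetric sections of $\eta\boxtimes\eta(\Delta)$ form a line, as observed in \cite[Proposition 1.2]{FI}. Indeed, when $\eta$ is effective the residue theorem rules out a pole on $\Delta$, and the space is $\bigwedge^2H^0(\eta)$. By Grauert's theorem there is such a section over $B$, non-zero on each fibre. It equals $\tau\sz$, where $\tau$ is its residue. The function $\tau$ vanishes exactly on $\tn$, and $d\tau\neq0$ because $k=1$ on a general arc. In particular, \emph{the Szeg\H{o} kernel has a simple pole along $\tn$}, and \S\ref{sub:model} applies.

The Wronskian of $|\eta|$ has simple zeros exactly under condition (2). In that case $\Gamma_P\setminus\Delta$ is locally given by $x^a=y^b$ with $a,b\leq2$. So conditions (1) and (2) say precisely that the central fibre of $\widehat\Sigma$ is stable. If it is, $\Sc$ extends on a finite cover of a neighbourhood of $[C,\eta]$, and hence at $[C,\eta]$ by normality.

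Conversely, assume that $\Sc$ is regular at $[C,\eta]$ and $h^0(\eta)\leq2$. After a finite base change with normal base, there is a family $\mathcal X$ of stable curves generically isomorphic to $\widehat\Sigma$. By Lemma \ref{lem:general} and Proposition \ref{prop:nodal}, $\widehat\Sigma$ is stable outside a subset of codimension two of the base. The isomorphism extends over the complement of this subset, since isomorphism schemes of stable curves are finite. The direct images of high powers of the two dualizing sheaves are locally free and agree outside codimension two, so they agree everywhere, compatibly with multiplication. Both dualizing sheaves are ample. Taking $\mathrm{Proj}$ gives $\widehat\Sigma\cong\mathcal X$, so the central fibre of $\widehat\Sigma$ is stable.

Finally, assume that $\Sc$ is regular at $[C,\eta]$ with value $[X]$, and $h^0(\eta)\geq4$. Take an arc whose general Scorza curve is smooth. The maps $S(C_t,\eta_t)\to C_t\times C_t$ extend to the stable model, because $C\times C$ contains no rational curve. The limit cycle $2\Delta+\Gamma_P$ is thus the image of $X$ under a pair of non-constant morphisms $X\to C$. There are finitely many of these, by de Franchis' theorem and the connectedness of $X$. By Theorem \ref{thm:limit}(2), the linear map $v\mapsto A_v$ then has rank one. But its transpose is the Wronskian, of rank at least $h^0(\eta)-1\geq3$.
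\end{proof}

\section{The Szeg\H{o} kernel on the boundary of $\Sb$}\label{sec:boundary}

Let $\mathbf B$ be the normalization of the stack $\mm_g$ in $\cS_g^+$, from which we freely remove subsets of codimension two. The classes $\delta_0$ and $\delta_i$ pull back to $\alpha_0+2\beta_0$ and $\alpha_i+\beta_i$. Let $X\to\mathbf B$ be the universal curve, with the node over $B_0$ blown up, so that $X$ is smooth. Putting $j=g-i$, its singular fibres are as follows, see \cite{Cor,FI}.
\begin{itemize}
\item Over $A_0$: a curve $C/p\sim q$ with a locally free theta characteristic without sections.
\item Over $B_0$: a curve $C\cup_{\{p,q\}}E$, with $E\cong\PP^1$ and $\eta_C$ even.
\item Over $A_i$ and $B_i$: a curve $C\cup_{p\sim q}D$ with components of genera $i,j$, and $h^0(\eta_C)=h^0(\eta_D)=e$. Here $e=0$ over $A_i$ and $e=1$ over $B_i$.
\end{itemize}

Let $f\colon Y\to\mathbf B$ be the following small resolution of $X\times_{\mathbf B}X$. At a pair of equal nodes, the exceptional curve $R$ lies on the two branches containing the diagonal. At $(p,q)$ and $(q,p)$ over $B_0$, the exceptional curves $R_1,R_2$ lie on $C\times E$ and $E\times C$. We denote components and their strict transforms by the same symbols. The diagonal $\Delta\cong X$ is a divisor in $Y$ with normal bundle $\omega_{X/\mathbf B}^{-1}$. Let $K_1,K_2$ be the two pull-backs of $\omega_{X/\mathbf B}$, and set
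$$K=K_1+K_2,\qquad L=\tfrac12K+\Delta .$$
Then $\sz^2$ is a rational section of $2L$. By the order of $\sz$ along a divisor we mean half that of $\sz^2$. Let $Z\subseteq Y$ be the double locus of the fibres and $\Sigma\subseteq Y$ the closure of the universal Scorza curve. Over $B_0$, $A_i$ or $B_i$, let $V$ be the sum of the two components disjoint from $\Delta$. Put $\varepsilon=-\frac12$ for $B_0$ and $A_i$, and $\varepsilon=\frac12$ for $B_i$, where $i\geq1$.

\begin{proposition}\label{prop:boundary}
The order of $\sz$ is zero along the boundary components meeting $\Delta$, and $-\varepsilon$ along $V$. Over a general boundary point, the fibre of $\Sigma$ is nodal and misses $\Delta$ and the triple points of the fibre of $Y$. Moreover $\Sigma$ meets $Z$ transversally, in
$$2g-1,\qquad4g-2,\qquad2g,\qquad2g-2$$
points over $A_0$, $B_0$, $A_i$, $B_i$ respectively. The only other nodes are $2ij$ nodes of thickness one over $A_i$, and $2(i-1)(j-1)$ nodes of thickness two over $B_i$.
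\end{proposition}

\begin{proof}
We work over a transverse disc with parameter $t$. Once $\sz$ is known to have order zero on $C\times C$, formula (\ref{eq:rauch}) passes to the limit for Schiffer variations on $C$, which are tangent to the boundary. As in \S\ref{sub:schiffer}, the general fibre of $\Sigma$ is then smooth on $(C\times C)\setminus Z$, and likewise on $(D\times D)\setminus Z$. It misses $\Delta$ because the residue is $1$. It remains to examine $Z$ and the other components.

\vskip 3pt
\emph{The divisor $A_0$.} The second projection $Y\to X$ is a family of nodal curves on which the pull-back of $\eta$ has no cohomology. So $\sz$ extends to a section of $\eta\boxtimes\eta(\Delta)$ on $Y$ with residue $1$. The fibre over the node is $C\cup R$. There $\sz$ restricts to a non-zero section of $\cO_R(1)$, and to a section $\varphi$ of $\eta_C$, where $\eta_C^2=\omega_C(p+q)$. If $\varphi$ vanished at one of $p,q$, it would vanish at both, by the residue theorem for $\varphi^2$. Then $\sz_{|R}$ would have two zeros. So $\Sigma$ misses the triple points and meets $R$ once.

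Suppose $\varphi$ had a multiple zero $x$ at the general point of $A_0$. By Riemann-Roch there is $0\neq\chi\in H^0(\eta_C(x-p-q))$. For every Schiffer variation $\dot\varphi\chi$ is holomorphic on $C^\circ$, so (\ref{eq:schiffer}) gives $W(\varphi,\chi)=0$. This contradicts $\varphi(p)\neq0$. Hence $\Sigma$ meets $Z$ transversally in $2(g-1)+1$ points.

\vskip 3pt
\emph{The divisor $B_0$.} The spin bundle extends with $\eta^2=\omega(-E)$ and restrictions $\eta_C$, $\cO_E(1)$. On the central fibre, neither $\eta$ nor its Serre dual $\eta(E)$ has cohomology. For $y\in E\setminus\{p,q\}$, the section $\sz_y$ thus extends to a section of $\eta(E+y)$ with residue $1$, where we identify $\eta(E)^2$ with $\omega(-C)$. It has no zero on $E$.

For $y\in C\setminus\{p,q\}$, the section $\sz_y$ extends to a section of $\eta(y)$. On $C$ it is given by the Szeg\H{o} kernel $\sz_C$, and on $E$ it is the section of $\cO_E(1)$ with values $\sz_C(p,y)$ and $\sz_C(q,y)$ at the nodes. This gives the orders. It also shows that $\Sigma$ contains the graph of
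$$C\to E,\qquad y\mapsto\sz_C(p,y)/\sz_C(q,y),$$
in a coordinate on $E$ with $p=0$ and $q=\infty$. For general $p,q$ this map has degree $g$, is unramified over $0$ and $\infty$, and interchanges $p$ and $q$. With $F_1,F_2$ the fibre classes of the two projections, we have on the blown-up $C\times E$
\begin{equation}\label{eq:B0}
K_1=2L=(2g-2)F_1,\qquad K_2=0,\qquad V=-2(F_1+F_2-R_1-R_2).
\end{equation}
The class $L-\frac12V=gF_1+F_2-R_1-R_2$ of $\Sigma$ is that of the strict transform of the graph, so the two coincide. The same holds on $E\times C$. We get $4(g-1)+2$ transverse points on $Z$.

\vskip 3pt
\emph{The divisors $A_i$ and $B_i$: vanishing orders.} Let $m_C,m_D,m$ be the orders of $\sz$ along $C\times C$, $D\times D$ and $V$. Put $k_C=\frac12+m_C-m$ and $k_D=\frac12+m_D-m$. Near the node $zw=t$, the sheaf $\omega$ is generated by $dz/z$. It follows that $k_C,k_D$ are integers, and that the leading coefficients of $\sz$ on $C\times C$ and on $C\times D$ are non-zero sections of
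$$\eta_C(k_Cp)\boxtimes\eta_C(k_Cp)(\Delta)\quad\text{and}\quad\eta_C\bigl((1-k_D)p\bigr)\boxtimes\eta_D\bigl((1-k_C)q\bigr).$$
Call the first $\sz_C$. Since $p$ is general, $\eta_C(lp)$ has a non-zero section exactly when $l\geq1-e$, and similarly on $D$. The second section thus gives $k_C\leq e$. As $\bigwedge^2H^0(\eta_C(ep))=0$, the section $\sz_C$ has a pole on $\Delta$, so $m_C=0$. If $k_C<e$, the product of $\sz_C(\cdot,y)$ with a non-zero section of $\eta_C(-k_Cp)$ would be a differential with a single simple pole. Hence $k_C=e$ and $m=\frac12-e=-\varepsilon$. The same argument applies to $D$.

On $C\times D$, the curve $\Sigma$ is therefore the grid defined by the unique divisors in $|\eta_C((1-e)p)|$ and $|\eta_D((1-e)q)|$. These divisors avoid $p,q$ and are reduced. For $e=0$ this follows from the smoothness of the Scorza curves. For $e=1$ it is the reducedness of a general odd theta characteristic \cite{FV}. The two grids have $2(i-e)(j-e)$ nodes, and meet $Z$ in $2(g-2e)$ points.

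If $e=0$, then $\Sigma$ misses $R$. If $e=1$, antisymmetry gives near $(p,p)$
\begin{equation}\label{eq:odd}
\sz_C=\frac1{x-y}+\frac{(x-y)\,c(x,y)}{xy}
\end{equation}
with $c$ holomorphic. The residue theorem for $\varphi(x)\sz_C(x,y)$, where $\varphi$ spans $H^0(\eta_C)$, gives $c(0,0)=1$. The tangent cone of the zero divisor is $x^2-xy+y^2$, which yields two transverse points on $R$.

\vskip 3pt
\emph{The divisors $A_i$ and $B_i$: thickness.} We use the plumbing family $zw=t$. For $x\in C$ and $y\in D$ outside the plumbing discs, expand
$$\sz_C(z,x)=\sum_{n\geq-e}c_n(x)z^n\sqrt{dz},\qquad\sz(w,y)=\sum_{n\in\mathbb Z}b_n(y,t)w^n\sqrt{dw}.$$
The $b_n$ are holomorphic at $t=0$, where they are the analogues of the $c_n$ for $D$. The residue theorem for $\sz(\cdot,y)\,\sz_C(\cdot,x)$ on $C$ minus the disc gives
$$\sz(x,y)=\pm\sqrt{-1}\sum_{n\geq-e}t^{n+1/2}c_n(x)\,b_n(y,t).$$
The sections $c_{-e},c_1$ form a basis of $H^0(\eta_C(2p))$. If $e=1$, then by (\ref{eq:odd}) the section $c_0$ lies in $H^0(\eta_C(p))$, so it is a multiple of $c_{-1}$. Near a node of the grid, $\Sigma$ thus has the equation
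$$c_{-e}(x)\bigl(b_{-e}(y,0)+O(t)\bigr)+t^{1+e}\bigl(c_1(x)b_1(y,0)+O(t)\bigr)=0 .$$
The thickness is $1+e$, provided $|\eta_C(2p)|$ and $|\eta_D(2q)|$ are base point free. A base point $x$ satisfies $H^0(\eta_C(x-2p))\neq0$. For $e=0$, this makes $(x,p)$ a ramification point of a projection of $S(C,\eta_C)$. For $e=1$, the point $x$ is a zero of $\varphi$, and $p$ is a zero of the Wronskian of the pencil $|\eta_C(x)|$. In either case only finitely many $p$ are excluded.
\end{proof}

\section{The Szeg\H{o}-Hodge class and the divisor of singular Scorza curves}

We put $h=g-1$ and use the relations of Mumford and of Farkas \cite[Theorem 0.2]{F}:
\begin{equation}\label{eq:relations}
\kappa=12\lambda-\alpha_0-2\beta_0-\sum_{i\geq1}(\alpha_i+\beta_i),\qquad\vartheta:=[\overline\Theta_{\mathrm{null}}]=\frac\lambda4-\frac{\alpha_0}{16}-\frac12\sum_{i\geq1}\beta_i .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:class}]
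By \S\ref{sub:domain} and Proposition \ref{prop:boundary}, the class of $\Sigma$ on $Y$ is
\begin{equation}\label{eq:Sigma}
\Sigma=L+f^*\vartheta+\sum\varepsilon V .
\end{equation}
The relative logarithmic cotangent bundle of $f$ is $K_1\oplus K_2$. Its quotient by $\Omega_f$ is supported on $Z$, with generic length one. Hence $c_1(\Omega_f)=K$ and $c_2(\Omega_f)=K_1K_2+Z$. Set
$$\Pi_1=\Sigma(\Sigma+K)^2,\qquad\Pi_2=\Sigma(\Sigma+K_1)(\Sigma+K_2).$$
Grothendieck-Riemann-Roch gives $12c_1(f_!\cO_\Sigma)=f_*(\Pi_1+\Pi_2+\Sigma Z)$.

By Propositions \ref{prop:nodal} and \ref{prop:boundary}, the family $\Sigma$ is nodal away from $\tn$. Along $\tn$ we make the base change $\tau=r^2$ and replace it by $\widehat\Sigma$, which is nodal by Lemma \ref{lem:general}. By (\ref{eq:model}), the quotient $\cO_{\widehat\Sigma}/\cO_\Sigma$ is the line bundle $\cO_\Delta(\Delta)=\omega_C^{-1}$ on the diagonal over $r=0$. Its Euler characteristic is $-3h$, and the divisor $r=0$ has class $\vartheta/2$. Therefore
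\begin{equation}\label{eq:lambda}
12\lsz=f_*(\Pi_1+\Pi_2+\Sigma Z)-18h\vartheta .
\end{equation}

Since $L\Delta=V\Delta=0$, the $\kappa$-class of the nodal family is $f_*\bigl(\Sigma(\Sigma+K-\Delta)^2\bigr)=f_*\Pi_1-10h\vartheta$. Counting nodes with their thickness, its $\delta$-class is
$$2[\Dsg]+2h\vartheta+f_*(\Sigma Z)+\sum\bigl(2ij\,\alpha_i+4(i-1)(j-1)\beta_i\bigr).$$
The term $2h\vartheta$ comes from the $4h$ nodes $\rho(x-y)=r$, the curve $\Gamma_P$ being smooth by Lemma \ref{lem:general}. Mumford's relation $12\lambda=\kappa+\delta$ for this family yields
\begin{equation}\label{eq:D}
2[\Dsg]=f_*\Pi_2-10h\vartheta-\sum\bigl(2ij\,\alpha_i+4(i-1)(j-1)\beta_i\bigr).
\end{equation}

With $a=i-\frac12$ and $b=j-\frac12$, the three push-forwards have the following coefficients.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
&\kappa&\vartheta&\alpha_0&\beta_0&\alpha_i\text{ or }\beta_i\\ \hline
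\Pi_1&\frac92(3g-1)&h(30g-8)&0&-7h&\varepsilon(60ab+1)-\frac72h\\
\Pi_2&\frac12(13g-5)&h(18g-4)&0&-5h&\varepsilon(36ab+1)-\frac52h\\
\Sigma Z&0&0&2g-1&4g-2&2g-1-2\varepsilon
\end{array}$$
The last row is Proposition \ref{prop:boundary}. The first column is the value for $\Sigma=L$. It follows from $L^2=\frac12LK$, together with $f_*(LK_1^2)=f_*(LK_2^2)=g\kappa$ and $f_*(LK_1K_2)=(2g-1)\kappa$.

The other entries come from the derivatives with respect to $\Sigma$,
$$\Pi_1'=3\Sigma^2+4\Sigma K+K^2,\qquad\Pi_2'=3\Sigma^2+2\Sigma K+K_1K_2 .$$
The second column lists their degrees on a smooth fibre, where $\Sigma K=2\Sigma^2=4gh$ and $K^2=2K_1K_2=8h^2$. The term $\varepsilon V$ contributes $2\int_0^\varepsilon\Pi_l'(L+uV)\,du$, computed on one component of $V$. Over $B_0$, the integrands are $-28hu$ and $-20hu$, by (\ref{eq:B0}). On $C\times D$ we have $K_1=2aF_1$, $K_2=2bF_2$ and $V=-F_1-F_2$, so the integrands are
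$$30ab-14hu+6u^2\qquad\text{and}\qquad18ab-10hu+6u^2 .$$
This establishes the table. Substituting in (\ref{eq:lambda}) and (\ref{eq:D}) and eliminating $\kappa$, we obtain
\begin{align*}
\lsz={}&(20g-7)\lambda+\tfrac{h(8g-5)}2\vartheta-\tfrac{3g-1}2\alpha_0-(4g-2)\beta_0\\
&-\sum\bigl(4ij\,\alpha_i-(4ij-4g+2)\beta_i\bigr),\\
[\Dsg]={}&(39g-15)\lambda+h(9g-7)\vartheta-\tfrac{13g-5}4\alpha_0-(9g-5)\beta_0\\
&-\sum\bigl(10ij\,\alpha_i-(7ij-7g+3)\beta_i\bigr).
\end{align*}
The theorem follows from (\ref{eq:relations}).
\end{proof}

\begin{remark}\label{rem:FI}
The family of even elliptic tails has degrees $(\lambda,\alpha_0,\beta_0,\alpha_1)=(3,12,12,-3)$. On it our formula for $\lsz$ gives $6g-3$, the value found in \cite[Proposition 5.1]{FI}. The two formulas differ for at least two reasons. The computation in \cite[\S4]{FI} omits the term $f^*\vartheta$ of (\ref{eq:Sigma}). Also, the other test curves of \cite[\S5]{FI} are treated as if $\Sc$ were regular along them.

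Here is an independent test. A general pencil of curves of bidegree $(2,4)$ on $\PP^1\times\PP^1$, with $\eta=\cO(0,1)$, is a curve in $\overline{\cS}_3^+$ with $\lambda=3$ and $\alpha_0=28$. It meets no other boundary divisor. These pencils sweep out $\overline\Theta_{\mathrm{null}}$, so movable classes have non-negative degree on them. Hence $s_{\mathrm{mov}}(\overline{\cS}_3^+)\geq\frac{28}3$, which exceeds the upper bound $\frac{412}{93}$ of \cite[Theorem 0.3]{FI}. The formula of \cite[Theorem 0.2]{FI} gives degree $-171$ for the movable class $\lsz$ on this pencil, whereas ours gives $28$.
\end{remark}

\section{The movable slope of $\Sb$}

By a \emph{form} of weight $a$ we mean a non-zero section of $\lambda^{\otimes a}$ on $\cS_g^+$. It extends to $\Sb$, since the boundary has codimension at least two in the normalized Satake compactification. Its slope is $a/b$, where $b$ is its order along $A_0$. An effective divisor of class $a\lambda-b\alpha_0+(\text{other boundary classes})$, with $b>0$, has a multiple cut out on $\cS_g^+$ by a form of slope at most $a/b$.

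If two forms of slope at most $\sigma$ have no common divisorial zero in $\cS_g^+$, then $s_{\mathrm{mov}}(\Sb)\leq\sigma$. To see this, raise them to the same weight and take the moving part of the pencil they span.

\subsection{Invariants of the Scorza quartic}
Let $\theta=\theta_0+\theta_2+\theta_4+\cdots$ be the Taylor expansion of the theta function with characteristic $\eta$, and let $\Phi$ be the quartic term of $\log\theta$. A change of symplectic basis multiplies $\theta$ by the exponential of a polynomial of degree two. So $\Phi$ is a section over $\cS_g^+\setminus\tn$ of $\Sym^4$ of the Hodge bundle. By \cite[Theorem 0.6]{FI} it defines the Scorza quartic. It is regular at the general point of $A_0$: there $t^{-1/8}\theta$ has a limit, which is non-zero at the origin because the limiting theta characteristic has no sections.

Take an arc transverse to $\tn$ at a general point $[C,\eta]$, and trivialize the Hodge bundle along it. Let $\varphi_1,\varphi_2$ be a basis of $H^0(\eta)$. We use the linear coordinates $z=(\varphi_1^2,\varphi_1\varphi_2,\varphi_2^2)$ on $H^0(\omega_C)^\vee$, completed by $g-3$ coordinates $w$.

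\begin{lemma}\label{lem:quartic}
As $t\to0$, the quartic $\Phi_t(tz,t^{1/2}w)$ converges to an $\mathrm{SL}_g$-semistable quartic.
\end{lemma}

\begin{proof}
Near the origin, $\theta$ is a unit times the determinant of a $2\times2$ matrix of functions of $(z,w,t)$ vanishing at $0$. The part linear in $(z,w)$ is the Petri matrix $(\varphi_k\varphi_l)$, see \cite[Chapters IV and VI]{ACGH}. Give $z$ and $t$ weight two, and $w$ weight one. The part of lowest weight of the matrix is then $(\varphi_k\varphi_l)+N(t,w)$, with $N$ even in $w$. Since $\theta$ is even in $(z,w)$, the determinant of this part has no term linear in $z$, so $N$ is skew. Up to a constant, the part of lowest weight of $\theta$ is therefore
$$Q(z)+\bigl(ct+q(w)\bigr)^2,\qquad Q=z_1z_3-z_2^2,$$
for a constant $c$ and a quadratic form $q$.

Let $\mathcal H_t$ be the Hessian of $\log\theta$ at the origin, and let $[x]\in H^0(\omega_{C_t})^\vee$ be evaluation at $x$. Fay's identity \cite[Corollary 2.12]{Fay} reads
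$$\mathcal H_t([x],[y])=\sz_t(x,y)^2-\mathcal B_t(x,y),$$
where the bidifferential $\mathcal B_t=(x-y)^{-2}+\text{regular}$ is holomorphic in $t$. So $\mathcal H_t=O(t^{-2})$. Since $Q\neq0$, this forces $c\neq0$, and we rescale $t$ so that $c=1$.

We may assume that $\varphi_1$ has simple zeros $x_1,\dots,x_{g-1}$. Then $P(x_k,x_l)=0$ and $W_P(x_k)\neq0$. By (\ref{eq:local}),
$$\mathcal H_t([x_k],[x_l])=2\delta_{kl}W_P(x_k)/t+O(1).$$
If $\sum\gamma_k\varphi_2(x_k)^2=0$, the vector $\xi=\sum\gamma_k[x_k]$ satisfies $z(\xi)=O(t)$, so $\mathcal H_t(\xi,\xi)=4q(\xi)/t+O(1)$. At $t=0$ we get $2q(\xi)=\sum W_P(x_k)\gamma_k^2$. A non-degenerate form in $g-1$ variables has rank at least $g-3$ on a hyperplane. Hence $q$ is non-degenerate.

The limit in the statement is the quartic term of $\log\bigl(Q+(1+q)^2\bigr)$, namely $-\frac12Q^2-2Qq-q^2$. If it were unstable, its canonical destabilizing flag \cite{Ke} would be preserved by $\mathrm O(Q)\times\mathrm O(q)$. For $g=3$ there is no such flag. For $g>3$, a destabilizing one-parameter subgroup could be chosen to act by scalars on $z$ and on $w$. But then $Q^2$ and $q^2$ have weights of opposite signs.
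\end{proof}

\subsection{Moving a divisor by its first jet}
\begin{proposition}\label{prop:jet}
Let $D$ be a prime divisor on the stack $\Sb$ meeting $\cS_g^+$, and let $c>\frac1{g-1}$ be rational. The stable base locus of $D+c\kappa$ meets $\cS_g^+$ only in singular points of $D$.
\end{proposition}

\begin{proof}
Let $\pi\colon\mathcal C\to\Sb$ be the universal stable curve, $\omega$ its relative dualizing sheaf, $\psi=c_1(\omega)$ and $N=\pi^*\cO(D)$. Recall that $\psi$ is nef and $\psi+\pi^*\kappa$ is ample. So $H=\psi+\epsilon\pi^*\kappa$ is ample for small rational $\epsilon>0$.

Evaluation of quadratic differentials gives a map $\pi^*\Omega_{\Sb}\to\omega^2$. Pushing out the sequence of principal parts of $\cO(D)$ along it, we get
$$0\longrightarrow\omega^2\otimes N\longrightarrow J\longrightarrow N\longrightarrow0 .$$
The first jet of the equation of $D$ defines a section of $J$, and hence a map $J^\vee\otimes N\otimes\omega^2\to N\otimes\omega^2$. Fix $b\in\cS_g^+$ which is not a singular point of $D$. This map is non-zero on the fibre over $b$. Its source is an extension of $\cO$ by $\omega^2$, so it is nef.

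Pass to a normal projective variety finite over $\Sb$. For $m$ large and divisible, the $m$-th symmetric power of the source twisted by $m\epsilon H$ is globally generated. Hence some member $G$ of $|m(\pi^*D+2\psi+\epsilon H)|$ contains no fibre over $b$. A general $G'\in|mH|$ meets $G$ properly and misses the finitely many points of $G$ over $b$. The push-forward of $G\cdot G'$ to $\Sb$ is then an effective divisor avoiding $b$. Its class is a positive multiple of $(2g-2)D+(2+O(\epsilon))\kappa$. As $\kappa$ is ample, the proposition follows on taking $\epsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Choose a homogeneous invariant $I$ of positive degree $d$ which is non-zero on the limit in Lemma \ref{lem:quartic}, and put $k=4d/g$. Then $I(\Phi)$ is a rational section of $\lambda^{\otimes k}$, regular on $\cS_g^+\setminus\tn$ and along $A_0$. The substitution in Lemma \ref{lem:quartic} has determinant $t^{(g+3)/2}$. So $I(\Phi)$ has a pole of order exactly $k(g+3)/2$ along $\tn$. Multiplying by $\theta_0^{k(g+3)/4}$, after replacing $I$ by a power, we get a form not vanishing along $\tn$. Its slope is at most that of $\lambda+\frac{g+3}2\vartheta$, which is $4+\frac{32}{g+3}$. A power of $\theta_0$ has slope $4$ and vanishes in $\cS_g^+$ only on $\tn$. This proves the first bound, and Remark \ref{rem:FI} gives equality for $g=3$.

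Let $g\geq9$. By Randal-Williams \cite{RW}, the Picard group of the stack $\cS_g^+$ modulo torsion is generated by $\lambda/4$. A prime divisor $D$ meeting $\cS_g^+$ therefore has class $a\lambda-b\alpha_0-\cdots$, with $a\geq\frac14$ and $b\geq0$. If $b>0$, Proposition \ref{prop:jet} gives, for every rational $c>\frac1{g-1}$,
$$s_{\mathrm{mov}}(\Sb)\leq\frac{a+12c}{b+c}\leq(1+48c)\,\frac ab .$$
Every effective divisor of finite slope has such a component $D$ with $a/b$ at most its slope. Since $\lambda$ is big, allowing pseudo-effective classes does not change $s(\Sb)$. Letting $c$ tend to $\frac1{g-1}$ and taking the infimum over $D$ completes the proof.
\end{proof}

\begin{thebibliography}{ACGH}
\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem[BG]{BG} B. Bakker and S. Grushevsky, \emph{The asymptotic slopes of $\mm_g$ and $\overline{\mathcal A}_g$}, arXiv:2612.02343.
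\bibitem[Cor]{Cor} M. Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces, World Scientific, 1989.
\bibitem[DK]{DK} I. Dolgachev and V. Kanev, \emph{Polar covariants of plane cubics and quartics}, Adv. Math. 98 (1993).
\bibitem[F]{F} G. Farkas, \emph{The birational type of the moduli space of even spin curves}, Adv. Math. 223 (2010).
\bibitem[FI]{FI} G. Farkas and E. Izadi, \emph{Szeg\H{o} kernels and Scorza quartics on the moduli space of spin curves}, arXiv:2409.13303.
\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. 180 (2014).
\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.
\bibitem[GIMS]{GIMS} S. Grushevsky, T. Ibukiyama, G. Mondello and R. Salvati Manni, \emph{Differentiating Siegel modular forms, and the moving slope of $\mathcal A_g$}, arXiv:2207.04139.
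\bibitem[GS]{GS} S. Grushevsky and R. Salvati Manni, \emph{The Scorza correspondence in genus 3}, Manuscripta Math. 141 (2013).
\bibitem[KK]{KK} C. Kalla and D. Korotkin, \emph{Baker-Akhiezer spinor kernel and tau-functions on moduli spaces of meromorphic differentials}, arXiv:1307.0481.
\bibitem[Ke]{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
\bibitem[Na]{Na} D. S. Nagaraj, \emph{On the moduli of curves with theta-characteristics}, Compositio Math. 75 (1990).
\bibitem[RW]{RW} O. Randal-Williams, \emph{The Picard group of the moduli space of $r$-Spin Riemann surfaces}, Adv. Math. 231 (2012).
\bibitem[Ru]{Ru} M. T. Ruggiero, \emph{Generalizations of the Scorza correspondence}, arXiv:2607.22339.
\bibitem[TZ]{TZ} M. Tuite and A. Zuevsky, \emph{The Szeg\H{o} kernel on a sewn Riemann surface}, Comm. Math. Phys. 306 (2011).
\end{thebibliography}

\end{document}
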